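\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{op}{Open Problem}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{\MakeUppercase{Minimum Interference: How Close Can We Get?}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  In a geometric graph, $G$, each vertex is the center of a ball that
  just reaches its farthest neighbour. The \emph{interference} of $G$ is
  the largest number of these balls that contain a single vertex. Let
  $I(V)$ be the smallest interference of a connected graph on a set, $V$,
  of $n$ points in $\R^d$. We give, for every constant $d$, a
  deterministic polynomial-time algorithm that connects $V$ with
  interference $O(I(V)+\log n)$. We also show that the additive term
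  cannot be removed: unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time
  algorithm approximates $I(V)$ within any constant factor, even in the
  plane. For every $d\ge 2$, the best approximation ratio is
  $O(\log n/\log\log n)$ and, unless NP has quasi-polynomial time
  algorithms, is not $o(\log\log n)$.
\end{abstract}

\section{Introduction}

Let $V$ be a set of $n\ge 2$ points in $\R^d$ and let $G=(V,E)$ be a
connected undirected graph. We write $\|uv\|$ for Euclidean distance and
$B(u,r)$ for the closed ball with center $u$ and radius $r$. The
\emph{ball of $u$ in $G$} is
\[
  B_G(u)=B\bigl(u,\max\{\|uv\|:uv\in E\}\bigr) \enspace .
\]
If the points are radio transmitters, then $B_G(u)$ is the region that
$u$ disturbs when it talks to its neighbours. The (maximum,
receiver-centric) \emph{interference} of $G$, and that of $V$, are
\[
  I(G)=\max_{x\in V}|\{u\in V: x\in B_G(u)\}|
  \quad\text{and}\quad
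  I(V)=\min\{I(G):\text{$G=(V,E)$ is connected}\} \enspace .
\]
(Some authors do not count the ball of $x$ itself, which lowers both
values by one. Throughout, $d$ is a constant and logarithms are binary.)

This model is due to von Rickenbach, Schmid, Wattenhofer, and Zollinger
\cite{rswz}. Short edges are no guarantee of low interference; a minimum
spanning tree can be worse than optimal by a factor of $\Omega(n)$. The
algorithmic problem of minimizing interference appears in the list of open
problems on sensor networks of Locher, von Rickenbach, and Wattenhofer
\cite{lrw}. Buchin \cite{buchin} proved that it is NP-hard in the plane,
which leaves the question studied here: Can a polynomial-time algorithm
always come within a constant factor of $I(V)$?

\subsection{New Results and Outline}

For every $d\ge 2$ the answer is no, but it becomes yes if an additive
logarithm is allowed. Section~\ref{sec:construction} constructs a
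connected graph, $G$, with
\[
   I(G)\in O(I(V)+\log n) \enspace .
\]
Since $I(V)$ can be as large as $\Omega(\sqrt n)$, this is a constant-factor
approximation for all but the smallest values of the optimum.
Section~\ref{sec:algorithms} shows that $G$ can be computed in polynomial
time, and derives an approximation ratio of $O(\log n/\log\log n)$ for all
inputs.

Section~\ref{sec:lower} proves that there is an absolute constant $c_0$
such that, for every constant $g>c_0$, it is NP-hard to distinguish planar
sets with $I(V)\le c_0$ from those with $I(V)\ge g$. Under a stronger
complexity assumption the gap grows to $\Omega(\log\log n)$. We do not
determine the exact order of the best ratio;
Section~\ref{sec:discussion} lists what remains open.

\subsection{Relation to Previous Work}

Von Rickenbach et al.\ \cite{rswz} show that the worst-case value of
$I(V)$ on the line is $\Theta(\sqrt n)$, and give an
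$O(n^{1/4})$-approximation there. Halld\'orsson and Tokuyama \cite{ht}
obtain interference $O(\sqrt n)$ in the plane and $O(\sqrt{n\log n})$ in
higher dimensions, as well as a bound that is logarithmic in the ratio of
the largest to the smallest distance. Devroye and Morin \cite{dm} study
random point sets. Aslanyan and Rolim \cite{ar} give an algorithm that
achieves interference $O((I(V)\log n)^2)$. Results on crossing spanning
trees \cite{bgrs,cvz} can be used to reduce this to $O(I(V)^2+\log n)$;
see the proof of Theorem~\ref{thm:ratio}. The square appears because one
ball can serve many edges, and removing it is the main task of our upper
bound. As for hardness, we know of no published bound in the plane beyond
the small constant that follows from Buchin's reduction. The logarithmic
lower bound of Bil\`o and Proietti \cite{bp} is for general distance
functions.

Our upper bound is built on the idea that Dujmovi\'c, Morin, and Smid
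\cite{dms} use to construct sparse graphs of average stretch factor
$1+o(1)$. They group points into clusters, give each cluster a hub, and
connect everything with two networks, the roads and the highways. To cope
with point sets that have many scales they use a dichotomy. As a ball is
enlarged, either it gains many points, which cannot happen often, or most
of its points lie in one tiny ball surrounded by a nearly empty annulus.
The second case is repaired by joining a whole cluster to one well-chosen
vertex. We use the same dichotomy, with doubling in place of their
additive thresholds. The first case accounts for our $O(\log n)$ term. In
the second case we let a linear program choose the sizes of the clusters,
which is what allows a comparison with $I(V)$.

Several other ingredients are borrowed. Hubs and cones were used to reduce
interference in \cite{rswz,ht}. The greedy packing in
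Lemma~\ref{lem:annuli} is a density net in the sense of Chan, Dinitz, and
Gupta \cite{cdg}. Lemma~\ref{lem:tree} is a deterministic form of a bound
of Chekuri, Vondr\'ak, and Zenklusen \cite{cvz}. Lemma~\ref{lem:jobs} is a
version of Chuzhoy and Naor's hardness result for machine minimization
\cite{cn}, and uses their idea of nesting mutually inconsistent choices.
We prove these lemmas in the forms we need. The routing of wires in
Section~\ref{sec:lower} resembles that of Pach and Wenger \cite{pw}.

\section{The Construction}
\label{sec:construction}

We first locate the places where $V$ has a dense spot with few points
around it. We then describe the graph, which treats these places
separately from everything else. Let $\mu(p,r)=|V\cap B(p,r)|$.

\subsection{Sparse Annuli}

A \emph{sparse annulus} is a tuple $(z,m,a,b)$, with $z\in V$ and
$0<a\le b$, such that $\mu(z,a/2)\ge m$ and fewer than $2m$ points of $V$
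are at distance less than $100b$ from $z$. Its \emph{core} is $B(z,a/2)$
and its \emph{zone} is $B(z,10b)$. An \emph{annulus system} is a set of
sparse annuli with the following properties:
\begin{enumerate}
  \item every $x\in V$ lies in at most $\log n$ zones;
  \item for all $v,x\in V$, at most one annulus has $a\le\|vz\|\le 3b$
    and $\|xz\|\le\|vz\|/2$; and
  \item every $x\in V$ has a set of at most $\log n$ \emph{critical
    radii} for which the following holds. If $0<\ell\le\diam(V)$,
    $\mu(x,2\ell)\ge2$, and no critical radius of $x$ lies in
    $(\ell/4,1000\ell)$, then some annulus has $\|xz\|\le\ell/2$,
    $a\le\ell/2$, and $b\ge4\ell$.
\end{enumerate}

\begin{lem}\label{lem:annuli}
  Every $V$ has an annulus system.
\end{lem}

\begin{proof}
  For $m\le n$, let $r_m(p)$ be the least $r$ with $\mu(p,r)\ge m$. For
  $m>n$, let $r_m(p)=1000\diam(V)$. Each function $r_m$ is 1-Lipschitz.

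  For each power of two $m\in[2,n]$, scan the points $z\in V$ by
  nondecreasing $r_m(z)$, and accept $z$ if $B(z,r_m(z))$ is disjoint from
  the corresponding balls of the points already accepted for this $m$.
  Every $x\in V$ then has an accepted point $z$ with
  \begin{equation}\label{eq:net}
     r_m(z)\le r_m(x) \quad\text{and}\quad \|xz\|\le 2r_m(x) \enspace .
  \end{equation}
  For each accepted $z$, set $a=2r_m(z)$ and $b=r_{2m}(z)/100$, and keep
  $(z,m,a,b)$ if $a\le b$. Every tuple that we keep is a sparse annulus.

  \paragraph{Property 1.}
  Suppose that the zones of two annuli $(z,m,a,b)$ and $(z',m,a',b')$
  meet, where $b'\le b$. Their cores are disjoint and both lie in
  $B(z,21b)$, so this ball contains $2m$ points, which is impossible.
  Thus $x$ lies in at most one zone for each $m$.

  \paragraph{Property 2.}
  Suppose that two annuli $(z,m,a,b)$ and $(z',m',a',b')$ qualify. Both
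  zones contain $v$, so we may assume that $m'\ge2m$. We have
  $a'\le\|vz'\|\le2\|vx\|\le3\|vz\|\le9b$. The second core therefore lies
  in $B(z,17b)$, and it contains at least $2m$ points. This is again
  impossible.

  \paragraph{Property 3.}
  The critical radii of $x$ are the values $r_m(x)$, for the powers of two
  $m\in[2,n]$. Since $r_2(x)\le2\ell$, the hypothesis gives
  $r_2(x)\le\ell/4$. Let $m$ be the largest power of two with
  $r_m(x)\le\ell/4$. Then $m\le n$ and $r_{2m}(x)\ge1000\ell$. The point
  $z$ in \eqref{eq:net} has $\|xz\|\le\ell/2$, $a\le\ell/2$, and
  $b\ge(1000\ell-\ell/2)/100\ge4\ell$. In particular its tuple was kept.
\end{proof}

\subsection{The Graph $G$}

Fix an annulus system. The \emph{footprint} of an edge $pq$ is
$B(p,\|pq\|)\cup B(q,\|pq\|)$. Several other objects will also be given
footprints. The \emph{load} of a set of objects at $x\in V$ is the number
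of them whose footprints contain $x$.

\paragraph{Roads.}
An ordered pair $(p,q)$ of points of $V$ at distance $\ell>0$ is
\emph{governed} by the annulus $(z,m,a,b)$ if
\[
   \|pz\|\le3\ell, \qquad a\le\ell/2, \qquad\text{and}\qquad b\ge4\ell
   \enspace .
\]
Scan, in any order, the pairs that no annulus governs. Make $(p,q)$ a
\emph{road} unless there is already a road $(p',q')$ with
$\|pp'\|,\|qq'\|\le\|pq\|/2$. Every road is an edge of $G$.

\paragraph{Rings and Cells.}
The next definitions are made separately for each annulus $(z,m,a,b)$. Let
$s_i=3^ia$, let $h$ be the largest integer with $s_h\le b$, and define the
\emph{rings}
\[
   R_i=\{p\in V: s_i\le\|pz\|<s_{i+1}\}, \qquad i\in\{0,\ldots,h\}
   \enspace .
\]
Note that $b<s_{h+1}\le3b$. The footprint of $R_i$ is $B(z,6s_i)$. In each
$R_i$, choose a maximal set of points at pairwise distances greater than
$s_i/12$. Call these points \emph{leaders}, and assign each point of $R_i$
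to a nearest leader in $R_i$. This partitions $R_i$ into $O(1)$
\emph{cells}.

\paragraph{Links and Spokes.}
A \emph{link} is a pair $pq$ of points in the same ring or in consecutive
rings. It is \emph{free} if $\|pq\|\le\max\{\|pz\|,\|qz\|\}/12$. Free
links have empty footprints, and other links have their footprints as
edges. We do not buy free links, because their endpoints will turn out to
be connected by other parts of $G$. Each point of a cell, other than the
leader, has a free link to the leader.

A \emph{spoke} is a pair $(u,t)$, where $u\in R_i$ and $0\le t<i$. Its
footprint is $B(u,\|uz\|-s_t)$. It represents an edge from $u$ to an as
yet unspecified point closer to $z$.

The footprints of all rings, links, and spokes of an annulus lie in its
zone.

\paragraph{A Linear Program.}
There is one program for the whole system. It has a variable $\xi_i\ge0$
for each ring, and a variable $y_e\ge0$ for each link or spoke, of each
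annulus. It minimizes $\Lambda$ subject to two kinds of constraints.
First, for each $x\in V$, the variables of the objects whose footprints
contain $x$ sum to at most $\Lambda$. Second, for each annulus, all
$1\le i\le j\le h-1$, and each nonempty
$S\subseteq R_i\cup\cdots\cup R_j$,
\begin{equation}\label{eq:cut}
   \sum_{t=i}^{j}\xi_t
   \;+\sum_{\substack{\text{links }e\\ |e\cap S|=1}}y_e
   \;+\sum_{\substack{\text{spokes }(u,t)\\ u\in S,\ t<i}}y_{(u,t)}
   \;\ge\;1 \enspace .
\end{equation}
Fix a rational optimal solution $(\xi,y,\Lambda)$.

\paragraph{Hubs and Highways.}
In each annulus we \emph{open} some rings. Open $R_0$. Then, for
$t=1,\ldots,h-1$ in turn, open $R_t$ if $\xi_{t'+1}+\cdots+\xi_t\ge1/2$,
where $R_{t'}$ is the ring opened most recently. Finally, open $R_h$. A
\emph{cluster} is the union of a maximal run $R_i,\ldots,R_j$ of unopened
rings. Every cluster has $\xi_i+\cdots+\xi_j<1/2$.

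Partition $\R^d\setminus\{z\}$ into $O(1)$ cones with apex $z$, so that
the unit vectors of any two directions in one cone are at distance at most
$1/2$. For each cluster and each cone that meets it, choose as \emph{hub}
a point of their intersection closest to $z$. If $u$ is in this
intersection and $w$ is the hub, then, by going from $u$ straight towards
$z$ until the distance to $z$ is $\|wz\|$ and from there to $w$, we get
\begin{equation}\label{eq:cone}
   \|uw\|\le(\|uz\|-\|wz\|)+\|wz\|/2=\|uz\|-\|wz\|/2 \enspace .
\end{equation}
The \emph{highways} of $G$ join $z$ to each hub and to each leader of each
open ring.

\paragraph{Connecting the Clusters.}
For each cluster $R_i\cup\cdots\cup R_j$, form a multigraph on a private
copy of its points and a root. Its edges are
\begin{enumerate}
  \item the links with at least one end in the cluster, where an end in
    $R_{i-1}\cup R_{j+1}$ is replaced by the root; and
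  \item the spokes $(u,t)$ with $u$ in the cluster and $t<i$, each of
    which joins $u$ to the root.
\end{enumerate}
Identify the roots, over all clusters of all annuli, to obtain a single
multigraph, $K$. No link or spoke occurs twice in $K$, since the clusters
of an annulus are separated by open rings.

By \eqref{eq:cut}, every cut of $K$ has $y$-weight at least $1/2$. Choose
a positive integer $M$ such that $My$ is integral. Taking $4My_e$ copies
of each edge $e$ gives a $2M$-edge-connected multigraph, and every such
multigraph has $M$ edge-disjoint spanning trees \cite{nw,tutte}. A random
one of these trees uses $e$ with probability at most $4y_e$, so its
expected load at each point is at most $4\Lambda$. We can therefore use
the following lemma, which is proved in Section~\ref{sec:algorithms}.

\begin{lem}\label{lem:tree}
  Let $K$ be a connected multigraph whose edges have footprints, and let
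  $\lambda\ge2$ be an integer. Suppose that some distribution on the
  spanning trees of $K$ has expected load at most $\beta$ at every
  $x\in V$. Then one can find, in polynomial time and without knowing
  $\beta$, a spanning tree with load at most
  $\lambda\beta+\log_\lambda n+1$ at every $x\in V$.
\end{lem}

Let $T$ be the tree obtained with $\lambda=2$. For each link of $T$ that
is not free, add to $G$ the edge between its two original ends. For each
spoke $(u,t)$ of $T$, join $u$ to the hub, $w$, of its cluster and cone,
unless $u=w$. Since $\|wz\|\ge s_i\ge3s_t$, inequality \eqref{eq:cone}
shows that $B(u,\|uw\|)$ lies in the footprint of the spoke. There are no
other edges in $G$.

\subsection{Two Illustrative Examples}

The following examples, which are not needed for the proof, explain two of
the choices made above.

\paragraph{Example 1: A Steep Chain.}
Let $V=\{3^i:1\le i\le n\}\subset\R$. In the path through $V$, almost
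every ball contains the leftmost point. Now cut $V$ into clusters of $k$
consecutive points and connect each cluster by a star. If the hub of each
star is its rightmost point, then nothing is gained. If it is the leftmost
point, then only the balls of hubs extend to the left of their clusters,
and connecting the hubs gives interference $O(k+n/k)$. This is why our
hubs are the points closest to $z$.

\paragraph{Example 2: A Gentle Chain.}
Let $V=\{(5/4)^i:1\le i\le n\}$. This set also has long sparse annuli, but
the path through it has interference $O(1)$. Stars of any size $k$ would
again cost $\Omega(k+n/k)$. A single annulus can mix the behaviours of the
two examples, and one point can receive interference from many annuli.
This is why the clusters are chosen by one global linear program.

\subsection{The Proof}

\begin{thm}\label{thm:upper}
  For every constant $d$ and every set, $V$, of $n$ points in $\R^d$, the
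  graph $G$ described above is connected and has $I(G)\in O(I(V)+\log n)$.
\end{thm}

\begin{proof}
  We show that $G$ is connected, that the roads have small load, and that
  $\Lambda$ is small, and then add up the contributions to $I(G)$.

  \paragraph{Connectivity.}
  Suppose that $G$ is not connected. Among the ordered pairs $(p,q)$ of
  points in different components, choose one that minimizes
  $\mu(p,4\|pq\|)$ and, subject to this, minimizes $\ell=\|pq\|$. Both
  $B(p,2\ell)$ and $B(q,2\ell)$ lie in $B(p,4\ell)$, so minimality implies
  that
  \begin{equation}\label{eq:near}
    \text{each of $p$ and $q$ is connected to all points of $V$ within
    distance $\ell/2$ of it.}
  \end{equation}
  If $(p,q)$ is not governed, then some road $(p',q')$, possibly $(p,q)$
  itself, has $\|pp'\|,\|qq'\|\le\ell/2$. By \eqref{eq:near}, $p$ and $q$
  are connected, a contradiction.

  So let $(z,m,a,b)$ govern $(p,q)$. Its core lies in $B(p,4\ell)$, and
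  hence $\mu(p,4\ell)\ge m$. Consider a free link $uv$ of this annulus,
  named so that $\|uv\|\le\|uz\|/12$. The ball $B(u,4\|uv\|)$ misses the
  core and lies in $B(z,4b)$, so it contains fewer than $m$ points. By
  minimality, $u$ and $v$ are connected in $G$.

  It follows that all points of the open rings are connected to $z$,
  through their leaders. By following $T$ to its root, we see that all
  points of the clusters are connected to $z$ as well. Each of $p$ and $q$
  is within distance $4\ell\le b$ of $z$, so it is either in a ring or
  within distance $a\le\ell/2$ of $z$. In both cases it is connected to
  $z$, in the second by \eqref{eq:near}. This is again a contradiction.

  \paragraph{The Load of the Roads.}
  Let $x\in V$ lie in the footprint of a road $(p,q)$ of length $\ell$, so
  that $p,q\in B(x,2\ell)$. An annulus as in Property~3 would govern
  $(p,q)$. Therefore $\ell$ is within a constant factor of one of the
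  critical radii of $x$, and these lengths $\ell$ are covered by
  $O(\log n)$ intervals of the form $[r,2r)$. Any two roads $(p,q)$ and
  $(p',q')$ with lengths in $[r,2r)$ have $\max\{\|pp'\|,\|qq'\|\}>r/2$.
  By packing in $\R^{2d}$, only $O(1)$ of them have both ends in
  $B(x,4r)$. The load of the roads at $x$ is thus $O(\log n)$.

  \paragraph{A Feasible Solution.}
  Let $G^*$ be a connected graph with $I(G^*)=I(V)$. We use it to define a
  0--1 solution of the linear program. In a given annulus, call $v\in R_i$
  \emph{tall} if it has a neighbour in $G^*$ whose distance from $z$ is at
  least $s_{i+2}$. Give the value 1 to the following objects, and 0 to all
  others:
  \begin{enumerate}
    \item every free link;
    \item every ring $R_t$ such that $R_t$ or $R_{t-1}$ contains a tall
      point;
    \item for any two cells in the same or consecutive rings, one edge of
      $G^*$ between them, if there is one; and
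    \item for each cell, one spoke $(u,t)$ that minimizes $t$ among the
      spokes for which $u$ is in the cell and the footprint lies in
      $B_{G^*}(u)$, if there is one.
  \end{enumerate}
  To check \eqref{eq:cut}, we may assume that none of $R_i,\ldots,R_j$ has
  value 1 and that no free link leaves $S$. Then $S$ is a union of cells
  and has no tall point. Since $z\notin S$, some edge $uv$ of $G^*$ has
  $u\in S$ and $v\notin S$. Say $u\in R_k$, where $1\le k\le h-1$. As $u$
  is not tall, $\|vz\|<s_{k+2}$.

  If $v\in R_{k-1}\cup R_k\cup R_{k+1}$, then the link selected for the
  cells of $u$ and $v$ leaves $S$. Otherwise there are two possibilities.
  If $\|vz\|<s_0$, set $t=0$. If not, then $v\in R_{t-1}$ for some $t<k$;
  in this case $v$ is tall, so $R_t$ has value 1. Either way, $t<i$ and
  $\|vz\|<s_t$. Hence $\|uv\|>\|uz\|-s_t$ and the footprint of $(u,t)$
  lies in $B_{G^*}(u)$. The spoke selected for the cell of $u$ therefore
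  appears in \eqref{eq:cut}.

  \paragraph{The Value of This Solution.}
  Fix $x\in V$. We charge each object of value 1 whose footprint contains
  $x$ to a ring of the same annulus:
  \begin{itemize}
    \item a link $uv$ to the ring of an end, $u$, with
      $x\in B(u,\|uv\|)$;
    \item a spoke $(u,t)$ to the ring of $u$; and
    \item a ring $R_t$ to whichever of $R_t$ and $R_{t-1}$ contains a tall
      point.
  \end{itemize}
  Each ring receives $O(1)$ charges. If $R_i$ is charged, then $x$ is in
  the zone of its annulus and $\|xz\|\le18s_i$.

  In each annulus, only $O(1)$ rings have $s_i/2<\|xz\|\le18s_i$. By
  Property~1, there are $O(\log n)$ charged rings of this kind.

  Every other charged ring, $R_i$, has $\|xz\|\le s_i/2$, and we claim
  that it contains a point $v$ with $x\in B_{G^*}(v)$. For a charge from a
  link or spoke this is immediate. For a charge from a ring, take $v$ to
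  be the tall point: its ball has radius at least $s_{i+2}-s_{i+1}=6s_i$,
  whereas $\|vx\|\le4s_i$. There are at most $I(V)$ points $v$ with
  $x\in B_{G^*}(v)$. Since $\|xz\|\le\|vz\|/2$, Property~2 shows that each
  of them arises in this way from only one annulus, and so from only one
  ring. We conclude that
  \begin{equation}\label{eq:lambda}
     \Lambda\in O(I(V)+\log n) \enspace .
  \end{equation}

  \paragraph{The Load of the Open Rings.}
  We return to the optimal solution $(\xi,y,\Lambda)$. In an annulus whose
  zone contains $x$, the rings whose footprints contain $x$, if any, are
  $R_{t_0},\ldots,R_h$ for some $t_0$. Each open ring among these, except
  for the first and for $R_h$, was opened because of $\xi$-weight at least
  $1/2$ within this range, and no weight is used twice. So at most
  $2+2(\xi_{t_0}+\cdots+\xi_h)$ of them are open. Summing over annuli, the
  open rings have load at most $2\log n+2\Lambda$ at $x$.

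  \paragraph{Finishing Up.}
  We classify the vertices $u$ with $x\in B_G(u)$ according to the role
  that $u$ plays in its longest edge.
  \begin{enumerate}
    \item $u$ is an end of a road. There are $O(\log n)$ such vertices.
    \item $u$ is the center, $z$, of an annulus and the edge is one of its
      highways. Then $x$ is in the zone, so there are at most $\log n$
      such vertices.
    \item $u$ is a leader of an open ring $R_t$, or a hub of the cluster
      that ends with $R_{t-1}$. The edge has length less than $s_{t+1}$
      (for a hub, use \eqref{eq:cone}), and $\|uz\|<s_{t+1}$. So $x$ is in
      the footprint of $R_t$. Each open ring accounts for $O(1)$ vertices,
      for a total of $O(\Lambda+\log n)$.
    \item $u$ is an end of a link of $T$, or $(u,t)$ is a spoke of $T$.
      Then $x$ is in the footprint of this link or spoke. By
      Lemma~\ref{lem:tree}, there are at most $2(8\Lambda+\log n+1)$ such
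      vertices.
  \end{enumerate}
  The theorem now follows from \eqref{eq:lambda}.
\end{proof}

\section{Algorithms}
\label{sec:algorithms}

From here on, points have rational coordinates and running times are
measured in terms of the length of the input.

\subsection{Computing $G$}

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
  Let $K$ have $k$ vertices. For a spanning tree $T$ with load $L(x)$ at
  $x$, let $\Phi=\sum_{x\in V}\lambda^{L(x)}$. Start with any spanning
  tree, and exchange one edge for another as long as some exchange yields
  a spanning tree and decreases $\Phi$ by more than $\Phi/(2k)$. Since
  $n\le\Phi\le n\lambda^k$, there are $O(k^2\log\lambda)$ exchanges.

  For the final tree, $T$, put $\pi(x)=\lambda^{L(x)}/\Phi$, and let
  $\pi(e)$ be the sum of $\pi(x)$ over the points $x$ in the footprint of
  $e$. Replacing $e$ by $e'$ increases $\Phi$ by at most
  \[
     \Phi\cdot\bigl((\lambda-1)\pi(e')-(1-1/\lambda)\pi(e)\bigr)
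     =\Phi\cdot(1-1/\lambda)\bigl(\lambda\pi(e')-\pi(e)\bigr) \enspace .
  \]
  For every spanning tree $T'$, there is a bijection $e\mapsto e'$ from
  $T$ to $T'$ such that each $T-e+e'$ is a spanning tree \cite{brualdi}.
  Summing over this bijection, and averaging over a tree $T'$ drawn from
  the given distribution, we obtain
  \[
     -1/2\le(1-1/\lambda)\Bigl(\lambda\beta-\sum_x\pi(x)L(x)\Bigr)
     \enspace .
  \]
  Thus $\sum_x\pi(x)L(x)\le\lambda\beta+1$, and
  \[
     \max_xL(x)\le\log_\lambda\Phi
     =\sum_x\pi(x)L(x)+\sum_x\pi(x)\log_\lambda\frac1{\pi(x)}
     \le\lambda\beta+1+\log_\lambda n \enspace . \qedhere
  \]
\end{proof}

\begin{thm}\label{thm:algorithm}
  For every constant $d$, there is a deterministic polynomial-time
  algorithm that, given $n$ points $V\subset\R^d$, computes a connected
  graph on $V$ with interference $O(I(V)+\log n)$.
\end{thm}

\begin{proof}
  We compute the graph of Theorem~\ref{thm:upper}. There are at most
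  $n\log n$ annuli, and the number of rings in each is polynomial in the
  input length. Each geometric test compares expressions with $O(1)$
  square roots of rationals, so it takes polynomial time. For a given
  annulus and given $i$ and $j$, a set $S$ that violates \eqref{eq:cut}
  can be found by a minimum cut computation, in the multigraph that
  $R_i\cup\cdots\cup R_j$ would define if it were a cluster. Hence the
  linear program is solvable in polynomial time by the ellipsoid method
  \cite{gls}. Lemma~\ref{lem:tree} supplies $T$.
\end{proof}

\subsection{A Sublogarithmic Ratio}

When $I(V)$ is very small, a direct use of Lemma~\ref{lem:tree} does
better.

\begin{thm}\label{thm:ratio}
  For every constant $d$, minimum interference in $\R^d$ has a
  deterministic polynomial-time $O(\log n/\log\log n)$-approximation
  algorithm.
\end{thm}

\begin{proof}
  Deleting edges does not increase interference, so some spanning tree
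  $T^*$ has $I(T^*)=I(V)$. Each vertex lies in the balls of all its
  neighbours, so $T^*$ has maximum degree at most $I(V)$. An edge whose
  footprint contains $x$ has an end whose ball contains $x$, so $T^*$ has
  load at most $I(V)^2$ at every point of $V$. Applying
  Lemma~\ref{lem:tree} to the complete graph on $V$ gives a tree with
  interference at most $2(\lambda I(V)^2+\log_\lambda n+1)$.

  Take $\lambda=1+\lceil\sqrt{\log n}\rceil$, and return the better of
  this tree and the graph of Theorem~\ref{thm:algorithm}. If
  $I(V)\le\log\log n$, then the tree has interference
  $O(\log n/\log\log n)$. Otherwise the graph has ratio
  $O(1+\log n/I(V))\subseteq O(\log n/\log\log n)$.
\end{proof}

\section{Lower Bounds}
\label{sec:lower}

We now show that some additive term is needed in
Theorem~\ref{thm:algorithm}.

\begin{thm}\label{thm:lower}
  There is an absolute constant $c_0$ and a deterministic algorithm that,
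  given a 3-CNF formula $\varphi$ with $N\ge2$ clauses and an integer
  $g\ge1$, constructs in time $N^{O(g4^g)}$ a set $V\subset\mathbb{Q}^2$
  such that $I(V)\le c_0$ if $\varphi$ is satisfiable, and $I(V)\ge g$
  otherwise.
\end{thm}

\begin{cor}\label{cor:lower}
  Let $d\ge2$. Unless $\mathrm{P}=\mathrm{NP}$, there is no function $F$
  for which a polynomial-time algorithm always finds a connected graph with
  interference at most $F(I(V))$. Unless
  $\mathrm{NP}\subseteq\mathrm{DTIME}(2^{\log^{O(1)}N})$, no
  polynomial-time algorithm has approximation ratio $o(\log\log n)$.
\end{cor}

\begin{proof}
  For the first claim, take a constant $g>\max_{k\le c_0}F(k)$. For the
  second, take $g=\lfloor\log\log N\rfloor$. The reduction then takes time
  $2^{O(\log^4N)}$, and $\log\log n\in O(g)$.
\end{proof}

The proof of Theorem~\ref{thm:lower} has three steps. We encode $\varphi$
as a selection problem on a forest. We draw this forest as a system of
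wires that can be connected by closing gates. Finally, we discourage all
other ways of connecting the wires by lining them with small copies of the
entire construction.

\subsection{Selecting Nodes in a Forest}

Consider a rooted forest whose nodes are partitioned into sets called
\emph{jobs}. A \emph{selection} consists of one node from each job. A
\emph{chain} is a set of nodes on one root-to-leaf path.

\begin{lem}\label{lem:jobs}
  In time $N^{O(4^g)}$, one can construct such a forest, with no chain of
  more than $g$ nodes, so that
  \begin{enumerate}
    \item if $\varphi$ is satisfiable, then some selection contains no
      chain of two nodes; and
    \item otherwise, every selection contains a chain of $g$ nodes.
  \end{enumerate}
\end{lem}

\begin{proof}
  We grow a tree from a temporary root of depth 0, which is deleted at the
  end. Every other node is labelled with a literal. The process is driven
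  by sets of nodes called \emph{states}. The first state contains only the
  root.

  Each state $S$ whose nodes all have depth less than $g$ is
  \emph{expanded} as follows. For each map $C$ from $S$ to the clauses of
  $\varphi$, create a job. For each $u\in S$ and each literal of $C(u)$,
  this job contains a new child of $u$ labelled with that literal. Then,
  for each $u\in S$ and each two of its newly created children $v$ and
  $v'$ that have complementary labels, create the \emph{successor} state
  $(S\setminus\{u\})\cup\{v,v'\}$.

  Every state is the leaf set of a full binary subtree that contains the
  root and in which siblings have complementary labels. An expanded state
  therefore has at most $2^{g-1}$ nodes, and it creates $N^{O(2^g)}$ nodes
  and successors. A successor has one more node than its predecessor, so
  the total size is $N^{O(4^g)}$.

  Suppose that some assignment satisfies $\varphi$. In any state, $S$,
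  following false labels from the root leads to a node $u\in S$ with no
  true label on its path. From the job of $S$ and $C$, select a child of
  $u$ whose label is a true literal of $C(u)$. Every selected node has a
  true label and none of its proper ancestors does, so no two selected
  nodes form a chain.

  Now suppose that $\varphi$ is unsatisfiable, and fix a selection and an
  expanded state $S$. For $u\in S$, let $L_u$ be the set of labels of the
  selected children of $u$ in the jobs of $S$. If no $L_u$ contains
  complementary literals, then each $L_u$ misses some clause $C(u)$
  entirely, and nothing was selected from the job of this map $C$. Hence
  $S$ has a successor whose two new nodes are both selected. Following
  such successors from the first state, we reach a node of depth $g$ that
  is selected along with all its labelled ancestors.
\end{proof}

\subsection{The Gadget}

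Let $m$ be the number of nodes in the forest of Lemma~\ref{lem:jobs}. We
first describe the gadget topologically and then give it coordinates.

\paragraph{The Cable.}
Draw one semicircle above the $x$-axis for each node, with both ends on
the axis, so that the semicircles are disjoint and are nested according to
the forest. These can be joined, below the axis, into a single simple
curve whose two ends go straight down to infinity. To see this, use
induction. For a forest, place the curves of its trees side by side and
join the right end of each to the left end of the next. For a tree, join
the right end of the root's semicircle to the right end of the curve of
its children, if it has any.

Replace this curve by $m$ parallel \emph{wires}, one for each node, ordered
so that the wires of each job are consecutive. At one end of this cable,
tie together the wires of each job. At the other end, tie together all the
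wires and continue the knot down to infinity. Each semicircle has now
become $m$ nested \emph{arches}. For each node $u$, cut the wire of $u$
where it runs along the semicircle of $u$, and call this arch the
\emph{gate} of $u$.

The result has one component for each job and one more, the
\emph{ground}. The gate of $u$ lies between the ground and the component
of $u$'s job. Two gates are nested if and only if their nodes form a
chain.

The arches meet the axis in $\nu=2m^2$ \emph{feet}, which we number from
left to right. The connected pieces below the axis partition the feet into
\emph{blocks}. This partition is non-crossing, and the block that is
connected to infinity, the \emph{ground block}, is not nested inside any
other.

\paragraph{Above the Axis.}
An arch of \emph{size} $R$ with left foot $(x,0)$ is drawn as the left,
top, and right sides of the square $[x,x+R]\times[0,R]$. For a gate we
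omit the top side, and call the upper ends of its two legs its
\emph{tips}. The arch \emph{reserves} the interval $[x-3R,x+4R]$. The
intervals reserved by the arches nested immediately inside it are laid
side by side, starting at $x$. If their total length is $w\ge0$, then
\[
   R=\begin{cases} (w+1)^2 & \text{for a gate,}\\
                   w+1 & \text{for any other arch.}\end{cases}
\]
The intervals of the outermost arches are laid side by side to fill an
interval $[0,W]$. The feet are then distinct integers
$x_1<\cdots<x_\nu$. At most $g$ gates are nested, so
$\log W\in O(2^g\nu\log\nu)$. The layout has two properties.
\begin{enumerate}
  \item[A1.] If $A$ is an arch of size $R$, and $A'\ne A$ is not nested
    inside $A$, then $\dist(A,A')\ge3R$.
  \item[A2.] A disc of radius at least $R$, centered on the left leg of a
    gate of size $R$, contains the left tip of this gate and of every gate
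    nested inside it.
\end{enumerate}
Property A1 holds because $A'$ avoids the interior of the strip over the
interval reserved by $A$, except possibly for a top side at height at
least $7R$. For A2, an inner tip is at horizontal distance at most $w$
from the leg, and its height is in $[1,w]$. Its squared distance from any
point of the leg is at most $w^2+(R-1)^2\le R^2$.

\paragraph{Below the Axis.}
Let \emph{ray $i$} be $\{(x_i+it,-t):t\ge0\}$; we call $t$ the
\emph{depth}. A block whose smallest and largest indices are $i$ and $j$
is drawn using the rays of its feet, down to depth $(j-i+1)W$, and a
horizontal \emph{bar} at that depth from ray $i$ to ray $j$. The ground
block uses depth $(\nu+1)W$ instead, and its bar is a whole line, the
\emph{base line}. Let $\kappa=\nu+2$.
\begin{enumerate}
  \item[A3.] If $p$ is a point of the drawing at depth $t\ge0$, and $q$ is
    in a different component, then $\|pq\|\ge(1+t)/\kappa$.
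\end{enumerate}
To prove this, first let $q$ have depth $t'\ge0$. If $|t-t'|\ge W$, then
we are done, since $1+t\le\kappa W$. Otherwise, neither point is on the
base line. Moreover, if one point is on a bar, then the other does not
belong to a block nested inside that bar's block. Hence, for some $i$, one
point is on or to the left of ray $i$ and the other is on or to the right
of ray $i+1$. Their horizontal distance is at least $1+t-\nu|t-t'|$, which
gives $(\nu+1)\|pq\|\ge1+t$.

Next let $q$ be above the axis, so that $\|pq\|\ge t$. If $t\ge1$, or if
$q$ is on a top side, then $\|pq\|\ge(1+t)/2$. Otherwise $p$ is on a ray
and $q$ is on the leg above a different foot. Then $\|pq\|\ge1-\nu t$, and
so $1+t\le\kappa\|pq\|$. This proves A3.

\paragraph{Mines.}
Let $o=(0,-(\nu+1)W)$ and $\rho=4(\nu+1)^2W$. The disc $B(o,\rho)$
contains the unit neighbourhood of everything except the base line, and
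contains the disc of radius $R$ about each tip of a gate of size $R$. Call
$B(o,5\rho)$ the \emph{territory} of the gadget, and discard the part of
the base line outside it.

Choose a set of rational points, called \emph{mines}, on the part of the
drawing that is strictly below the axis and inside $B(o,4\rho)$, avoiding
corners and junctions. Choose them so that every point of the drawing in
$B(o,4\rho)$ at depth $t\ge0$ has two mines within distance
$(1+t)/(2\kappa)$. Geometric spacing along the rays and uniform spacing
along the bars achieves this with $(\nu\log W)^{O(1)}$ mines.

Finally, choose a rational $\eta\le1/(8\kappa)$, of bit length polynomial
in $\nu\log W$, so that the discs of radius $\eta$ about the mines are
pairwise disjoint, lie strictly below the axis, and each meet only one
segment of the drawing, which crosses the disc completely.

\subsection{The Reduction}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
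  A \emph{copy of order $0$} is a territory with only its base line. A
  \emph{copy of order $j\ge1$} is the gadget together with a copy of order
  $j-1$ at each mine. Each of these smaller copies is placed by a rational
  similarity, so that its territory is centered at the mine and has radius
  in $[\eta/2,\eta]$, and its base line lies along the segment through the
  mine. We call its territory the territory of the mine. When we discuss a
  particular copy, we use the coordinates of its own gadget.

  Let $\Gamma$ be the union of all segments in a copy of order $g$. Within
  the territory of any copy, $\Gamma$ consists of that copy and nothing
  else.

  \paragraph{The Point Set.}
  Let $Z\subset\Gamma$ be the set of centers of the copies of order 0. Let
  $\delta$ be a rational number between $r/2$ and $r$, where $r$ is the
  smallest radius of a territory. Define the 1-Lipschitz function
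  \[
     f(p)=\delta+\dist(p,Z) \enspace .
  \]
  Start with a bounding square of the outermost territory. Repeatedly split
  a square into four whenever its diameter exceeds one tenth of the value
  of $f$ at its center. Every resulting closed square, $Q$, satisfies
  \begin{equation}\label{eq:whitney}
     f(p)/21\le\diam(Q)\le f(p)/9 \qquad\text{for all $p\in Q$.}
  \end{equation}

  No such square contains two tips. Indeed, a tip $p$ of a gate of size
  $R$ has $f(p)\le R+2\le3R$, because there is a mine within distance 1 of
  the foot below it. Given two tips, we can name them $p$ and $q$ so that
  $\|pq\|\ge R$, where $R$ is the size of $p$'s gate. Within one gadget
  this is trivial or follows from A1. For different gadgets, name the tips
  so that $q$ is outside the territory of $p$'s gadget. In each case
  $\|pq\|\ge f(p)/3$, and \eqref{eq:whitney} applies.

  From each square that meets $\Gamma$, choose a rational
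  \emph{representative} on $\Gamma$, taking the tip if there is one. Let
  $V$ be the set of representatives. It contains every tip and, by
  \eqref{eq:whitney}, a point in every territory of order 0. Also by
  \eqref{eq:whitney}, there are $O(|Z|)$ squares of each size. The size of
  $Z$, the number of sizes, and the bit lengths of all coordinates are at
  most $(\nu\log W)^{O(g)}$. Thus $V$ is constructed in time
  $N^{O(g4^g)}$.

  \paragraph{Satisfiable Formulas.}
  Join the representatives of any two squares that touch. In every gadget,
  also join the two tips of each gate in the selection from Part~1 of
  Lemma~\ref{lem:jobs}. Closing these gates makes $\Gamma$ connected, so
  the resulting graph is connected.

  An edge $pq$ of the first kind has
  $\|pq\|\le(f(p)+f(q))/9\le(2f(p)+\|pq\|)/9$, so $\|pq\|\le f(p)/4$. If
  $x\in B(p,f(p)/4)$, then $\frac45f(x)\le f(p)\le\frac43f(x)$. The square
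  of $p$ then has diameter $\Theta(f(x))$ and is within distance $f(x)/3$
  of $x$. There are only $O(1)$ such squares.

  The footprint of an edge of the second kind lies in the territory of its
  gadget, on or above the axis, and over the interior of the interval
  reserved by its gate. No two selected gates of a gadget are nested, so
  their footprints are disjoint. These footprints also miss the
  territories of the gadget's mines, which contain the footprints from all
  smaller copies inside it. Thus these edges add at most 2 to the
  interference, and $I(V)\le c_0$ for an absolute constant $c_0$.

  \paragraph{Unsatisfiable Formulas.}
  Let $G$ be any connected graph on $V$. We prove, by induction on
  $j\le g$, that the territory of each copy of order $j$ contains a point
  of $V$ that lies in the balls of at least $j$ vertices of that territory.
  The case $j=g$ gives $I(G)\ge g$, and the case $j=0$ is trivial.

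  Fix a copy of order $j\ge1$. Call a vertex in its territory
  \emph{careless} if its ball contains the territories of two of this
  gadget's mines. If there is a careless vertex, then one of these two
  territories does not contain it. Applying induction to that territory
  gives $j-1$ balls, and the careless vertex supplies one more. So assume
  that no vertex is careless.

  For a vertex $p$ in the territory, let $\bar p$ be the mine whose
  territory contains $p$, if there is one, and let $\bar p=p$ otherwise.
  Then $\bar p$ is on the drawing of the gadget and $\|p\bar p\|\le\eta$.
  Fix a job, and let $U$ be the set of vertices $p$ for which $\bar p$ is
  in this job's component. The set $U$ contains some tips but not all of
  them, so $G$ has an edge $pq$ with $p\in U$ and $q\notin U$. We rule out
  three cases.
  \begin{enumerate}
    \item $q\notin B(o,3\rho)$. Then $B_G(p)\supseteq B(o,\rho)$, so $p$
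      is careless. In the remaining cases, $\bar p$ and $\bar q$ are in
      $B(o,4\rho)$ and in different components.
    \item One of $\bar p$ and $\bar q$, say $\bar p$, has depth $t\ge0$.
      By A3, $\|pq\|\ge(1+t)/\kappa-2\eta$. The territories of two mines
      lie within distance $(1+t)/(2\kappa)+2\eta$ of $p$. Since
      $\eta\le1/(8\kappa)$, the vertex $p$ is careless.
    \item $\bar p=p$ and $\bar q=q$ are above the axis, on different
      arches. By A1, one of them is on an arch of size $R$ and has a ball
      of radius at least $3R$. This ball contains the unit disc about the
      left foot of the arch, and that disc contains the territories of two
      mines. So this vertex is careless.
  \end{enumerate}
  Therefore $p$ and $q$ are on the two legs of one gate, and this gate
  belongs to the job. If it has size $R$, then the vertex on its left leg
  has a ball of radius at least $R$.

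  Doing this for every job gives a selection. By Part~2 of
  Lemma~\ref{lem:jobs}, $g$ of the selected gates are nested. By A2, the
  left tip of the innermost one lies in the balls of $g\ge j$ distinct
  vertices of the territory. This completes the induction.
\end{proof}

\section{Discussion}
\label{sec:discussion}

In every fixed dimension $d\ge2$, minimum interference can be approximated
within a constant factor once $I(V)\in\Omega(\log n)$, while the instances
with constant $I(V)$ admit no constant-factor approximation unless
$\mathrm{P}=\mathrm{NP}$.

\subsection{The Role of Geometry}

Most of the upper bound uses only packing arguments. The exception is
\eqref{eq:cone}, which lets $O(1)$ hubs serve an entire cluster without
enlarging the balls of its other points. The lower bound also relies on
Euclidean geometry: the ball of a tip contains the tips of much smaller
gates and yet avoids every mine. The point sets in that proof have an
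enormous range of distances, so it says little about evenly spread
networks.

\subsection{Open Problems}

The most immediate question concerns the gap between our bounds.

\begin{op}
  What is the smallest function $a(n)$ for which interference
  $O(I(V)+a(n))$ is achievable in polynomial time in the plane? We have
  $a(n)\in O(\log n)$ and, under the second assumption of
  Corollary~\ref{cor:lower}, $a(n)\notin o(\log\log n)$.
\end{op}

Our reduction needs the second dimension to route its wires.

\begin{op}
  Does minimum interference have a constant-factor approximation algorithm
  on the line?
\end{op}

\begin{op}
  Does Theorem~\ref{thm:algorithm} extend to metric spaces of bounded
  doubling dimension, where \eqref{eq:cone} is not available?
\end{op}

\end{document}
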